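# Calibration-free Multi-site Optical Addressing of Trapped Ions from a Single Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waveguide splitters let one laser input serve many trapped ions, but ions that share an input are driven together and at unequal rates, and stray light reaches neighboring sites. We show theoretically that one input suffices to apply independently chosen single-qubit gates to any number of ions at once, with no on-chip modulators and no calibration of individual optical couplings. Each ion only switches between two positions, whose unknown couplings differ by at least a fraction $c$ of the largest coupling. For resonant carrier dynamics, optical cross-talk cancels exactly, and an error $\epsilon$ per ion requires a pulse area $O(c^{-1}\ln(1/\epsilon))$, independent of the number of ions. We prove that this scaling is optimal. For a phase gate on an arbitrary subset of ions, we give a closed-form sequence that also attains the optimal constant as $c\to0$.

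---

Photonics built into surface traps can deliver the light needed to cool, manipulate and detect ions [1–3]. Kwon *et al.* [4] extended this approach to three $^{171}\mathrm{Yb}^+$ sites, two of which were fed from one input through a multi-mode interferometer (MMI) splitter. Those two ions received the same operation, at Rabi frequencies that differed by 4–6%. Independent control required a second input and came with relative cross-talk intensities of $(2.6\text{–}3.6)\times10^{-3}$. Independent control has also been pursued with a separate fiber and modulator for each zone [5] and with integrated modulators [6]. Cross-talk can be reduced by calibrated cancellation tones [7], or by composite pulses that exploit the lower intensity at spectator ions [8,9].

Moving the ions offers another route. Transport through a shared beam [10,11] and small displacements within a shared field [12–15] both give site-dependent gates, and digital switches can distribute the required voltages [16]. The closest precedent is the work of Gutierrez *et al.* [12], who performed arbitrary parallel rotations with one beam. Their sequence requires the Rabi frequency of each zone to be known and uses calibrated analog displacements. They suggested that longer sequences could compensate for imperfect movement. A recent proposal for parallel gates on stationary qubits likewise relies on calibrated local responses [17].

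Here we remove the need to know either the local field or the effect of the displacement. We construct a three-pulse cell that turns any two positions with different optical fields into a switch with perfect extinction. From it we build selective gates and arbitrary parallel gates, and we prove matching lower bounds on their pulse area. To our knowledge, no earlier scheme combines a single input, binary local control, unknown couplings and exact cancellation of optical cross-talk. The results are analytical and hold in the model stated below. We report no experiment or simulation.

## Results

### Setup

One input with complex envelope $u(t)$, $|u|\le1$, feeds $N$ sites through a passive network. One bit per site selects a *home* or a *displaced* position. An ion hops between them adiabatically while the light is off. On resonance, ion $j$ has the carrier Hamiltonian

$$H_j=\frac{\hbar\Omega}{2}\left[\mathrm{Re}(g_ju)\,\sigma_x+\mathrm{Im}(g_ju)\,\sigma_y\right],\tag{1}$$

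where $g_j=a_j$ at home and $g_j=b_j$ when displaced.

The complex numbers $a_j$ and $b_j$ describe the total field at the ion. They include splitter imbalance, loss, path phases and the light scattered from every other output coupler. They are constant during a sequence, and all we know about them is that

$$|a_j|\le1,\qquad |b_j|\le1,\qquad |a_j-b_j|\ge c\tag{2}$$

for some $0<c\le1$. The difference may lie in amplitude, phase or both. Some difference is necessary, since otherwise the control bit has no effect.

We write

$$R(z)=e^{-i(\mathrm{Re}z\,\sigma_x+\mathrm{Im}z\,\sigma_y)/2},\qquad Z(\Phi)=e^{-i\Phi\sigma_z/2}.$$

The *error* $\epsilon$ of a gate is its operator-norm distance from the target, up to an overall sign. The infidelity for any input state is then at most $\epsilon^2$. The cost of a sequence is its pulse area $\mathcal A=\Omega\int|u|\,dt$, which sets the illumination time at a given power per site.

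### Single-input selective addressing

A *cell* of size $w$ and phase $\phi$ consists of three pulses with areas $(w/2,\,w,\,w/2)$ and phases $(\phi,\,\phi+\pi,\,\phi)$. An ion that stays at home undergoes exactly the identity. An ion that is displaced for the middle pulse undergoes

$$C_\phi=R(awe^{i\phi}/2)\,R(-bwe^{i\phi})\,R(awe^{i\phi}/2)=R\big(\theta e^{i(\phi+\alpha)}\big),\tag{3}$$

where the site index is omitted. The angle $\theta$ and offset $\alpha$ are unknown, but they do not depend on $\phi$, and the rotation axis lies exactly in the equatorial plane. For $w\le\pi/2$, Eq. (2) implies (see Methods)

$$2c\sin(w/2)\le\theta\le2w.\tag{4}$$

The cell therefore converts an unknown displacement and an unknown stray field into a pulse-area error and a constant phase offset.

We remove the area error with the Chebyshev sequence of Yoder, Low and Chuang [18,19]. For odd $L$ and $0<\gamma<1$, let $\Pi=C_{\phi_L}\cdots C_{\phi_1}$ with

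$$\phi_1=0,\qquad \phi_{k+1}-\phi_k=2\arctan\!\left[\sqrt{1-\gamma^2}\,\tan(k\pi/L)\right].\tag{5}$$

We remove the offset by pairing two inversions, as in composite phase gates [20]. After $\Pi$, the same cells are applied in reverse order with all phases advanced by $\pi+\Phi/2$.

**Result 1.** *Let any subset of the ions hop in all $2L$ cells while the others stay at home. The others undergo exactly the identity. Each selected ion undergoes a gate $U$ with*

$$\|U-Z(\Phi)\|=2\left|\sin\frac{\Phi}{4}\right|\frac{|T_L(x/\gamma)|}{T_L(1/\gamma)},\qquad x=\cos\frac\theta2,\tag{6}$$

*where $T_L$ is the Chebyshev polynomial of the first kind. Let $0<\Phi\le\pi$, $s=\sin(\Phi/4)$, $0<\epsilon<2s$ and $\Lambda=\operatorname{arccosh}(2s/\epsilon)$. For any $0<w\le\pi/2$, suitable $L$ and $\gamma$ give error at most $\epsilon$ on every chip obeying Eq. (2), with*

$$\mathcal A\le\frac{4w}{\sin(w/2)}\,\frac{\Lambda}{c}+8w.\tag{7}$$

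The prefactor of $\Lambda/c$ is below 8.9 at $w=\pi/2$ and tends to 8 as $w\to0$.

### Simultaneous multi-ion/multi-gate addressing

Different ions can also receive different gates from the same waveform. We step the laser phase through a ramp of small cells, and each ion chooses the part of the ramp in which it hops. Delaying this window rotates the ion's effective drive axis by exactly the programmed phase step, whatever $a_j$ and $b_j$ are. This is a discrete counterpart of setting a rotation axis with the phase of driven ion motion [21].

**Result 2.** *Fix $0<\epsilon<1/2$ and an integer $r\ge1$. There is one waveform, independent of $N$ and of the targets, with which the control bits alone implement any phase gates $Z(\Phi_1),\dots,Z(\Phi_N)$ simultaneously. On every chip obeying Eq. (2), each gate has error at most $\epsilon$, and*

$$\mathcal A\le r\left[\frac{28}{c}\ln\frac{8r}{\epsilon}+16\right].\tag{8}$$

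*If also $|a_j|\ge c/2$, the same holds for arbitrary gates $V_1,\dots,V_N\in SU(2)$, with $\mathcal A=O(rc^{-1}\ln(r/\epsilon))$. In both cases the number of pulses is $O(rc^{-1}\epsilon^{-1/r}\ln(r/\epsilon))$, and an ion that stays at home undergoes exactly the identity.*

As usual, the $x$-axis of each qubit is defined by the optical phase at its home position. The parameter $r$ trades illumination against switching. Any fixed $r$ gives an area $O(c^{-1}\ln(1/\epsilon))$. Choosing $r=\lceil\log_2(\pi/\epsilon)\rceil$ makes both the area and the number of pulses $O(c^{-1}\ln^2(1/\epsilon))$.

### Minimum illumination time

Speed limits are known for gates that cancel small errors [22,23]. The following bounds apply to the finite range of couplings in Eq. (2), and to every predetermined waveform and hopping schedule.

**Result 3.** *With $\Phi$, $s$, $\epsilon$ and $\Lambda$ as in Result 1, let $\mathcal A_*$ be the infimum of the areas of sequences that implement $Z(\Phi)$, in a fixed qubit frame, with error at most $\epsilon$ for all couplings obeying Eq. (2). Put $\mu=(2/\pi)\arcsin(c/2)\le1/3$. Then*

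$$\frac8c\left[(1-\mu)\ln\frac2\epsilon+\ln s\right]\le\mathcal A_*\le\frac{8\Lambda}{c},\qquad \lim_{c\to0}c\,\mathcal A_*=8\Lambda.\tag{9}$$

*A bit flip with error at most $\epsilon$ requires*

$$\mathcal A\ge\frac{4(1-\mu)}{c}\ln\frac1\epsilon,\tag{10}$$

*even if $|a_j|\ge c/2$. Equation (10) also holds for a site with its own ideal amplitude and phase modulator and an unknown coupling in $[c/2,1]$.*

Result 1 thus attains the optimal constant as $c\to0$, at every accuracy. For fixed $r$, the area in Result 2 is optimal up to a constant factor. Over this range of unknown couplings, adding $N$ ideal modulators could shorten the illumination by at most a constant factor.

### Cross-talk

Optical cross-talk between gates is absent by construction. Stray light carries the same waveform as the intended light, so it is already part of $a_j$ and $b_j$. In Result 2 the evolution of each ion is exactly independent of the gates chosen for the others, however much stray light there is, provided Eq. (2) holds.

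Switching one well may, however, move the ions in other wells. This electrical cross-talk can also be suppressed without being measured.

**Result 4.** *Suppose that switching any subset of sites changes the coupling of each selected ion by at least $c$ and that of every other ion by at most $c/3$. The changes may depend on the subset, and all couplings have modulus at most 1. Then a selective phase gate with error at most $\epsilon$ on every ion, selected or not, needs only $\mathcal A=O(c^{-1}\ln(1/\epsilon))$. If also $|a_j|\ge c/2$, arbitrary simultaneous gates need only $\mathcal A=O(c^{-1}\ln^2(1/\epsilon))$.*

### Toward an integrated implementation

The natural operating point is $b\approx-a$. At 435 nm this is a hop of 0.31–0.44 μm for a beam at 45°–60° to the motion, well within the 5.25 μm beam width of Ref. [4]. We set the nominal area of the middle pulse to $\pi/2$, so a selective gate takes $2L$ nominal $\pi$-times and $4L$ hops. Table I evaluates Eq. (6) for two tolerance windows.

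**Table I.** Infidelity bounds for a selective $Z(\pi)$ gate under Eq. (1). Unselected ions have zero error.

| Amplitude error at each position | Hop phase error | $\gamma$ | $L$ | Infidelity at most |
|---|---|---|---|---|
| ±20% | ±40° | 0.4 | 3 | $6.7\times10^{-4}$ |
| ±20% | ±40° | 0.4 | 5 | $1.3\times10^{-6}$ |
| ±50% | ±60° | 0.8 | 7 | $4.9\times10^{-4}$ |
| ±50% | ±60° | 0.8 | 11 | $2.0\times10^{-6}$ |

The first row uses six cells with phases $(0°,115.6°,0°,270°,25.6°,270°)$. Its window contains the optical imperfections measured in Ref. [4]. A 6.4% Rabi mismatch, together with 6% stray fields from two neighbors, changes the amplitude by less than 19% and the hop phase by less than 15°. For comparison, the measured cross-talk implies that a plain $\pi$ pulse flips a neighboring ion with probability $(6\text{–}9)\times10^{-3}$.

The second window allows the power to be unknown within a factor of nine. The four-pulse sequence of Ref. [12] is shorter, but it covers a factor of 2.12 and requires the power to be known.

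These figures are not predictions of total experimental error. Equation (1) omits detuning and light shifts, laser noise within a sequence, motional sidebands, heating and spontaneous decay, all of which also affect unselected ions. Decay is the clearest limit. With the 130 μs $\pi$-time of Ref. [4] and the 8 μs hops of Ref. [12], the $L=3$ gate lasts 0.88 ms. The 53 ms lifetime of the $D_{3/2}$ level [24] then gives a decay probability of up to 1.7%, which exceeds the cross-talk removed. Recovering 20 dB of the excess loss reported in Ref. [4] would lower this to about 0.3%, or to $2\times10^{-4}$ for a qubit with a 1 s lifetime.

## Discussion

We have shown that ions sharing a passive splitter network can be controlled independently and in parallel with one switch per site. The splitting ratios, stray fields and displacements need only be bounded. The pulse area does not grow with the number of sites, although the input power must, so waveguide power handling still limits the size of an array. For clocks, the selective inversions could give sub-ensembles different effective interrogation times, as was done with calibrated atom movements in Ref. [14].

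Beyond an experimental test, two questions remain open. One is whether exact cancellation can be combined with tolerance to site-dependent detuning. The other is whether arbitrary parallel gates can reach the optimal area with a number of hops that is only polylogarithmic in $1/\epsilon$.

## Methods

### Pulse sequences

*The three-pulse cell.* We use $R(z)^\dagger=R(-z)$ and $Z(\phi)R(z)Z(-\phi)=R(ze^{i\phi})$. A matrix $V\in SU(2)$ has the form $R(z)$ exactly when $\sigma_zV\sigma_z=V^\dagger$. This property is inherited by palindromic products, a familiar feature of time-symmetric composite pulses [25]. Hence $C_0=R(\theta e^{i\alpha})$ for some $\theta\in[0,2\pi]$, and conjugation by $Z(\phi)$ gives Eq. (3).

Put $A=|a|w/2$ and $B=|b|w/2$, and let $\chi$ be the phase difference between $a$ and $b$. The trace of Eq. (3) gives

$$\cos(\theta/2)=\cos A\cos B+\sin A\sin B\cos\chi,\tag{11}$$

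or equivalently

$$\sin^2\frac\theta4=\sin^2\frac{A-B}{2}+\sin A\sin B\,\sin^2\frac\chi2 .$$

On $[0,w/2]$ we have $\kappa y\le\sin y\le y$ with $\kappa=\sin(w/2)/(w/2)$. Also $(A-B)^2+4AB\sin^2(\chi/2)=|a-b|^2w^2/4$. Therefore

$$\tfrac12|a-b|\sin(w/2)\le\sin(\theta/4)\le\tfrac14|a-b|\,w.\tag{12}$$

This gives the lower bound in Eq. (4). The upper bound follows from $\cos(\theta/2)\ge\cos(A+B)$ and $A+B\le w$.

*Selective gates (Result 1).* Let $(p_k,p_k')$ be the state after $k$ cells, starting from $(1,0)$, and put $y=\sin(\theta/2)$. Applying cell $k+1$ and undoing cell $k$ give, respectively,

$$p_{k+1}=xp_k-iye^{-i(\phi_{k+1}+\alpha)}p_k',\qquad p_{k-1}=xp_k+iye^{-i(\phi_k+\alpha)}p_k'.$$

Eliminating $p_k'$ and writing $\Delta_k=\phi_{k+1}-\phi_k$, we obtain

$$p_{k+1}=x(1+e^{-i\Delta_k})p_k-e^{-i\Delta_k}p_{k-1},\qquad p_0=1,\quad p_1=x.$$

For odd $L$ and the increments in Eq. (5), this recursion has the solution $p_L=T_L(x/\gamma)/T_L(1/\gamma)$. The identity was stated in Ref. [18] and is proved as Lemma 1 of Ref. [19]. Thus $\Pi_{00}=T_L(x/\gamma)/T_L(1/\gamma)$.

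Since $C_{\phi+\pi}=C_\phi^\dagger$, the full sequence is $U=Z(\Phi/2)\,\Pi^\dagger Z(-\Phi/2)\,\Pi$. Unitary invariance of the norm gives

$$\|U-Z(\Phi)\|=\|Z(-\Phi/2)\Pi-\Pi Z(\Phi/2)\|=|\sin(\Phi/4)|\,\|\sigma_z\Pi+\Pi\sigma_z\|.$$

The last norm equals $2|\Pi_{00}|$, which proves Eq. (6).

Now take $v=c\sin(w/2)$ and $\gamma=\cos v$. By Eq. (4), $0\le x\le\gamma$, so $|T_L(x/\gamma)|\le1$. Because $\sec v\ge\cosh v$,

$$T_L(1/\cos v)\ge\cosh(Lv).\tag{13}$$

The smallest odd $L\ge\Lambda/v$ therefore gives error at most $\epsilon$. The area is $4Lw$ and $L<\Lambda/v+2$, which proves Eq. (7).

*Simultaneous phase gates (Result 2).* Let $M=\lceil(\pi/\epsilon)^{1/r}\rceil\ge2$, $w=1/(2M)$ and $0<\beta\le\pi/M$. A *block* of phase $\phi$ consists of cells with phases $\phi+k\beta$ for $k=0,\dots,2M-2$, followed by the same cells in reverse order. Its area is less than 4.

An ion with setting $m\in\{0,\dots,M-1\}$ hops in cells $k=m,\dots,m+M-1$ of both halves. The other cells act on it as the identity. The first half gives $P=C_{\phi+(m+M-1)\beta}\cdots C_{\phi+m\beta}$, and the second gives $\sigma_zP^\dagger\sigma_z$. Their product is palindromic and depends on $\phi$ and $m$ only through conjugation by $Z(\phi+m\beta)$. Hence

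$$\sigma_zP^\dagger\sigma_zP=R\big(\Theta e^{i(\phi+m\beta+\alpha')}\big),\tag{14}$$

with $\Theta\in[0,2\pi]$ and $\alpha'$ independent of $\phi$ and $m$. Taking the trace gives $\sin(\Theta/4)=|P_{10}|$.

Put $q=M\theta/2$. By Eq. (4), $0.249c\le q\le1/2$. In the Dyson expansion of $P$, the terms of order zero and two are diagonal, and the remainder after second order has norm at most $q^3/6$. The first-order contribution to $P_{10}$ has modulus

$$\frac\theta2\,\frac{\sin(M\beta/2)}{\sin(\beta/2)}\ge\frac{2q}{\pi}.$$

Together with $\|P-1\|\le q$, this gives

$$0.148c\le q\left(\frac2\pi-\frac1{24}\right)\le|P_{10}|\le\frac12,$$

so $0.29c\le\Theta/2\le\pi/3$.

Apply $L$ blocks with the phases of Eq. (5) and $\gamma=\cos(0.29c)$, with every participating ion using $m=0$. Then apply the blocks in reverse order with phases advanced by $\pi$, with each ion using its own $m$. By Eq. (14), each ion sees the sequence of Result 1 with $\Phi=2m\beta$. By Eqs. (6) and (13), its error is at most $4e^{-0.29cL}$.

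Round each $\Phi_j$, modulo $2\pi$, to the nearest number of the form $2\pi\sum_{d=1}^rm_{j,d}M^{-d}$. This adds an error of at most $\pi M^{-r}/2\le\epsilon/2$. Run the construction once for each digit, with $\beta=\pi M^{-d}$ and with $L$ the smallest odd integer that is at least $\ln(8r/\epsilon)/(0.29c)$. The $r$ stages add at most $\epsilon/2$. They use fewer than $8rLM$ cells and an area below $8rL$, which proves Eq. (8).

*Passband rotations.* We use two published facts.

(i) Let $F(\theta)=\sum_{k=-n}^nf_ke^{ik\theta}$ have real coefficients, with $|F|\le1$ and $F(0)=1$. Then there are $2n$ phases $\varphi_k$ such that $W=\prod_kR(\theta e^{i\varphi_k})$ has identity component $\mathrm{Re}F$ and $i\sigma_x$ component $\mathrm{Im}F$. This is Theorem 2 of Ref. [9], restated in Fourier form in the supplement of Ref. [12].

(ii) For $\delta>0$ and $0<\nu<1/2$, there is a real odd polynomial $Q$ of degree $O(\delta^{-1}\ln(1/\nu))$ with $|Q|\le1$ on $[-2,2]$ and $Q\ge1-\nu$ on $[\delta,2]$. This is Lemma 25 of Ref. [26].

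Given $0<\theta_0\le\pi/2$, set

$$\bar y=\tfrac12[\sin\theta_0+\sin(\theta_0/2)],\qquad \delta=\tfrac12[\sin\theta_0-\sin(\theta_0/2)]\ge\theta_0/12.$$

For a target angle $\psi$, define

$$S=\tfrac12\left[Q(\sin\theta-\bar y)+Q(\sin\theta+\bar y)\right],\qquad F=1-S^2+S^2\left[\cos\tfrac\psi2-iS\sin\tfrac\psi2\right].$$

Here $S$ is an odd polynomial in $\sin\theta$ with $|S|\le1$. Thus $F$ has real Fourier coefficients and $F(0)=1$. It is a convex combination of two points of the unit disk, so (i) applies.

On $[\theta_0,\pi/2]$ we have $S\ge1-\nu$, so $|F-e^{-i\psi/2}|\le5\nu$. On $[0,\theta_0/2]$ we have $|S|\le\nu/2$, so $|F-1|\le\nu$. For every real $\psi'$, $\|W-R(\psi')\|^2=2-2\,\mathrm{Re}(e^{i\psi'/2}F)$. Taking $\nu=\eta^2/10$ yields a sequence of $O(\theta_0^{-1}\ln(1/\eta))$ pulses with

$$\|W-R(\psi)\|\le\eta\ \text{ on }[\theta_0,\pi/2],\qquad \|W-1\|\le\eta\ \text{ on }[0,\theta_0/2].\tag{15}$$

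*Arbitrary gates (Result 2).* Use the Euler decomposition

$$V_j=\pm Z(\Phi_{j,3})\,R(\pi/2)^\dagger\,Z(\Phi_{j,2})\,R(\pi/2)\,Z(\Phi_{j,1}).\tag{16}$$

With all ions at home, a pulse of area $\pi/2$ rotates each ion by an angle in $[\pi c/4,\pi/2]$. Equation (15) with $\psi=\pi/2$ then supplies a common $W\approx R(\pi/2)$ with area $O(c^{-1}\ln(1/\epsilon))$. Reversing its pulses and advancing their phases by $\pi$ gives exactly $W^\dagger$. Implementing each of the five factors with error $\epsilon/5$ completes the proof. An ion that never hops undergoes $W^\dagger W=1$.

*Electrical cross-talk (Result 4).* In a selective gate all selected sites switch together. Every ion therefore alternates between just two couplings, and Eq. (3) applies to all of them.

Take $w=\pi/4$ and $\theta_0=2c\sin(\pi/8)$. Selected ions have $\theta\in[\theta_0,\pi/2]$ by Eq. (4). The others have $\theta\le4\arcsin(\pi c/48)<\theta_0/2$ by Eq. (12). Build $\Pi$ from cells with the phases that give Eq. (15) for $\psi=\pi$ and $\eta=\epsilon/2$. Selected ions have $|\Pi_{00}|\le\eta$, and the others have $\|\Pi-1\|\le\eta$. In both cases $Z(\Phi/2)\Pi^\dagger Z(-\Phi/2)\Pi$ is within $2\eta$ of its target.

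For arbitrary gates, use one such selective gate for each of $O(\ln(1/\epsilon))$ binary digits of the angles in Eq. (16), dividing the allowed error equally among them.

### Lower bounds

*Reduction to entire functions.* The argument is a continuous-time version of the polynomial description of composite pulses [9]. Put $h=c/2$ and consider the couplings $a=-b=\xi$ with $\xi\in[h,1]$. They obey Eq. (2) and $|a|\ge c/2$.

For any sequence, the Hamiltonian is $\xi$ times a fixed, time-dependent combination of $\sigma_x$ and $\sigma_y$. The same is true with an ideal modulator. The propagator $U(\xi)$ is therefore entire in $\xi$, and with $\tau=\mathcal A/2$ it satisfies

$$U(0)=1,\qquad U(-\xi)=\sigma_zU(\xi)\sigma_z,\qquad \|U(\xi)\|\le e^{\tau|\mathrm{Im}\,\xi|}.$$

*Finite contrast (Result 3).* Suppose $f$ is entire, $|f(\xi)|\le Ke^{\tau|\mathrm{Im}\,\xi|}$, and $|f|\le\eta$ for real $\xi$ with $h\le|\xi|\le1$. We claim that

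$$|f(0)|\le e^{\tau h}\eta^{1-\mu}K^\mu.\tag{17}$$

On the strip $|\mathrm{Re}\,z|\le\pi/2$ we have $|\mathrm{Im}\sin z|\le\mathrm{Re}\cos z$. Hence $G(z)=f(h\sin z)e^{-\tau h\cos z}$ is bounded there by $K$. On the edges $z=\pm\pi/2+iy$ it is bounded by $\eta$ wherever $\cosh y\le1/h$. The harmonic measure of each edge, seen from $z=0$, is $dy/(2\pi\cosh y)$. The remaining parts of the edges therefore have total measure $(2/\pi)\arcsin h=\mu$. The Poisson inequality for the subharmonic function $\ln|G|$ gives Eq. (17).

For a bit flip, take the even function $f=U_{00}$, with $K=1$, $\eta=\epsilon$ and $f(0)=1$. Since $\tau h=c\mathcal A/4$, Eq. (10) follows.

For a phase gate, $\epsilon<\sqrt2$, so $U(\xi)$ cannot be within $\epsilon$ of both $Z(\Phi)$ and $-Z(\Phi)$. By continuity, one sign applies throughout $[h,1]$. With that sign, put

$$f(\xi)=1\mp\tfrac12\mathrm{tr}\left[Z(\Phi)^\dagger U(\xi)\right].$$

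This function is even and equals $\tfrac12\|U\mp Z(\Phi)\|^2$ on the real axis. It has $K=2$, $\eta=\epsilon^2/2$ and $f(0)\ge2s^2$. Equation (17) becomes $s^2\le e^{c\mathcal A/4}(\epsilon/2)^{2(1-\mu)}$, which is the lower bound in Eq. (9). The upper bound is Eq. (7) as $w\to0$.

*The sharp constant (Result 3).* Let $\ell=\liminf_{c\to0}c\mathcal A_*\le8\Lambda$. Choose $c_n\to0$ and valid sequences with $c_n\mathcal A_n\to\ell$, and let $f_n$ be the corresponding functions above. The rescaled functions $f_n(c_nz/2)$ are locally uniformly bounded. By Montel's theorem, a subsequence converges to an even entire function $f_\infty$ with

$$|f_\infty(z)|\le2e^{\ell|\mathrm{Im}\,z|/4},\qquad f_\infty(0)\ge2s^2,\qquad 0\le f_\infty(z)\le\epsilon^2/2\ \text{ for real }|z|\ge1.$$

Because $f_\infty$ is even, $k(z)=f_\infty(\sqrt{1+z^2})-\epsilon^2/4$ is entire. It has exponential type at most $\ell/4$, and on the real axis it is real and bounded by $\epsilon^2/4$.

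The Duffin–Schaeffer inequality [27] states that an entire function of exponential type at most $\rho$, real and bounded by $B_0$ on the real axis, is bounded by $B_0\cosh(\rho\,\mathrm{Im}\,z)$ everywhere. At $z=i$ it gives

$$2s^2-\epsilon^2/4\le(\epsilon^2/4)\cosh(\ell/4).$$

This is equivalent to $\cosh(\ell/8)\ge2s/\epsilon$, so $\ell\ge8\Lambda$.

### Tolerances

*Windows in Table I.* Let $A,B\in(\pi/4)[1-\zeta,1+\zeta]$ and $|\chi-\pi|\le\chi_0$, and put $D=\sin(\pi\zeta/2)$. Equation (11) reads $x=\cos(A+B)+\sin A\sin B\,(1+\cos\chi)$. Since $0\le\sin A\sin B\le[1-\cos(A+B)]/2$ and $|\cos(A+B)|\le D$,

$$-D\le x\le D+(1-D)\sin^2(\chi_0/2).$$

The right side is below 0.39 for the first window and below 0.79 for the second, so $|x|\le\gamma$ in both. By Eq. (6), the infidelity is at most $2/T_L(1/\gamma)^2$. The entries follow from $T_3(5/2)=55$, $T_5(5/2)=1262.5$ and $T_L(5/4)=(2^L+2^{-L})/2$.

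*Thermal motion.* In the carrier approximation, which Ref. [4] also uses to fit its Rabi data, $a$ and $b$ depend on the phonon numbers. Adiabatic hops conserve these numbers, so the bounds hold in each motional sector. Unselected ions undergo the identity in every sector. For a phase gate, a thermal population $p_{\rm out}$ outside the design window raises the infidelity to at most $\epsilon^2+p_{\rm out}$. For a general gate, a shift $\Delta\alpha$ of $\arg a$ between sectors also rotates the qubit frame, which adds an error of at most $|\Delta\alpha|$.

**Data availability.** No data were generated. Numerical values are quoted from the cited work or evaluated from the formulas above.
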